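# Register-bounded Synthesis Beyond Regular Approximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Register-bounded synthesis asks whether a universal register automaton over an infinite data domain can be realised by a transducer with $k$ registers. Exibard, Filiot and Khalimov proved the problem decidable when the feasible behaviours of the domain have an ω-regular approximation. We show that an ωBS-regular approximation suffices, and that this condition is strictly weaker. When feasibility is itself ωBS-regular, specifications may also impose boundedness requirements.

We then answer their question about infinite-state control. Over $(\mathbb N,<)$ it realises more specifications than finite-state control, and its synthesis problem is decidable too. The proofs go through games. Against an ωBS-regular objective, the existence of a finite-state winning strategy is decidable, while the existence of an arbitrary one is not. As a further application, we decide synthesis over finite sets with inclusion and over the positive integers with divisibility.

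## 1 Introduction

**Synthesis with registers.** A system that handles data, such as process identifiers, can be modelled as a transducer that keeps some of its inputs in registers and outputs register contents. Its specification is a universal register automaton (URA). Synthesis from URA is undecidable even when data are only compared for equality [14]. It becomes decidable for equality once the number of transducer registers is given with the input [17, 16].

**Known synthesis results.** The most general decidability theorem we know is that of Exibard, Filiot and Khalimov [13]. A sequence of register tests and assignments is *feasible* if some data word can follow it. They call a domain *regapprox* if the feasible sequences have an ω-regular superset that adds no ultimately periodic word. They solve register-bounded synthesis over every such domain, including $(\mathbb N,<)$.

They point out two things that their method leaves unresolved. The exact game over $(\mathbb N,<)$ has an ωS-regular winning condition, for which they know no algorithm. They also ask whether infinitely many control states can help a transducer with $k$ registers.

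**Contributions.** We replace ω-regular languages by the ωB-, ωS- and ωBS-regular languages of Bojańczyk and Colcombet [3]. These can require that quantities stay bounded (B), tend to infinity (S), or both. A domain is a *B-domain* if its feasible sequences are ωB-regular, and a *B-URA* has an ωB-regular rejection condition; likewise for S and BS. Our main result, Theorem 9, gives all rows of the table but the first.

| Domain | Specification | Finite-state control | Unrestricted control |
|---|---|---|---|
| regapprox | URA | decidable [13] | not treated |
| ωBS-approximable | URA | **decidable** | not treated |
| B-domain, e.g. $(\mathbb N,<)$ | B-URA | **decidable** | **decidable** |
| S-domain | S-URA | **decidable** | **decidable** |
| BS-domain | BS-URA | **decidable** | **undecidable** |

The second row strictly contains the first (Theorem 10). The two kinds of control differ over $(\mathbb N,<)$, already for an ordinary URA and one register (Theorem 12). Finite sets with inclusion and positive integers with divisibility are B-domains (Theorem 13).

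**Technical contributions.** The step that removes the regularity assumption is the following.

> *It is decidable whether a finite-state strategy can avoid a given ωBS-regular set of plays.*

We first show that finite-state strategies cannot tell a B exponent from a Kleene star. To handle S exponents, the player who wants quantities to stay small must annotate the play with certificates that they have become large. The annotated game is ω-regular. A specific infinite-state annotation makes late certificates truthful, while every admissible finite-state annotation certifies all quantities above some constant.

The restriction to finite-state strategies is necessary.

> *It is undecidable whether an arbitrary strategy can avoid a given ωBS-regular set of plays.*

**Related works.** Dauvier, Filiot and Reynier [10] obtain tight complexity bounds for register-bounded synthesis from Constraint LTL, still within regapprox domains. Boundedness characterisations of feasibility over the naturals and integers appear in [21, 6, 12].

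Games with deterministically updated counters are solved in [7, 1, 15]. For nondeterministic ωB objectives, decidability is listed as unknown in [12, 13]. However, talk slides of Chatterjee and Fijalkow [8] announce a solution, even on pushdown arenas, through cost automata. We therefore do not claim the decidability statement of Theorem 4 as new. We prove it directly because we know no written proof and because we need the finite-state strategies it provides. We know no earlier solution of either problem above for ωBS objectives.

Our annotations are in the spirit of alternating colours [18] and history-determinism [9]. Extracting a bound by pumping a finite-state strategy follows Bojańczyk [2], and merging threads by seniority goes back to McNaughton [20]. The undecidability proof borrows the idea of encoding numbers as dimensions of vector sequences from [4], and a conservation trick from lossy counter machines [19].

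## 2 Synthesis Problem

We follow the setting of [13]. For a word $w$, the factor $w[i,j)$ consists of positions $i,\dots,j-1$.

**Data domains and action words.** A *data domain* $\mathcal D$ is a countably infinite set with finitely many predicates, including equality, and finitely many constants. One constant, $c_0$, initialises the registers.

Let $R$ be a finite set of registers. A *test* is a conjunction of literals over $R$, the constants, and a symbol $\star$ for the current value. An *action* is a pair $(\mathsf{tst},\mathsf{asgn})$ of a test and a subset of $R$. An *action word* is an infinite sequence of actions.

A data word $d_0d_1\dots$ is *compatible* with $(\mathsf{tst}_0,\mathsf{asgn}_0)(\mathsf{tst}_1,\mathsf{asgn}_1)\dots$ if each $d_t$ passes $\mathsf{tst}_t$, where all registers start at $c_0$ and $d_t$ is written to $\mathsf{asgn}_t$ after its test. The set $\mathsf{FEAS}_R$ consists of the action words that have a compatible data word.

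**Languages with bounds.** A *BS-expression* is a regular expression that may use two further exponents, $e^B$ and $e^S$. Let $e[N,M]$ be the regular language obtained by reading $B$ as "at most $N$ times" and $S$ as "at least $M$ times". It grows with $N$ and shrinks with $M$. If $B$ does not occur, we write $e[M]$.

For a regular language $U$, let $Ue^\omega$ be the set of infinite words $uv_0v_1\dots$ such that
$$u\in U\quad\text{and}\quad v_i\in e[N,M_i]\ \text{ for some } N \text{ and some } M_i\to\infty .$$
Finite unions of such sets are *ωBS-regular*. They are *ωB-regular* if $S$ is not used, and *ωS-regular* if $B$ is not used. Appendix A.1 checks that this agrees with the definition in [3].

**Fact 1** ([3]). *The following hold effectively.*

1. *Each of the three classes is that of the corresponding nondeterministic counter automata. Each contains the ω-regular languages and is closed under union, intersection and morphic images.*
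2. *The complement of an ωB-regular language is ωS-regular, and conversely.*
3. *For an MSO formula $\varphi$, the statement "the finite sets $Y$ satisfying $\varphi(Y)$ have bounded size" defines an ωB-regular language. Other free variables are coded in the alphabet.*

By items 1 and 2, ωB-regular properties are closed under existential and universal quantification. Each class is also closed under images and preimages by rational relations between infinite words. Indeed, applying such a relation amounts to adding idle loops to an automaton, intersecting with an ω-regular language, and erasing letters.

**Register automata.** A *specification* is a set $\mathsf{Bad}$ of action words over registers $R_0$. A data word *satisfies* it if it is compatible with no word of $\mathsf{Bad}$. A URA gives an ω-regular specification, namely the labels of its rejecting paths. For $T\in\{B,S,BS\}$, a *$T$-URA* is an ω$T$-regular specification, so every URA is a $T$-URA.

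*Example.* Suppose every requested identifier must be output within a delay that is bounded along each execution. A violation is an unanswered request, or a sequence of non-overlapping waiting periods whose lengths tend to infinity. This is an S-URA with one register.

**Games.** Adam and Eve alternately choose letters from disjoint finite alphabets $I$ and $O$, producing a *play* in $(IO)^\omega$. A strategy of Eve is a function $\sigma:I^+\to O$. It is *finite-state* if a Mealy machine computes it. It *avoids* $L$ if none of its plays lies in $L$. In a game with an ω-regular winning condition, one can compute the winner and a finite-state winning strategy for that player [5].

**Register transducers.** Let $R_k$ be a set of $k$ fresh registers. Let $I$ be the set of tests over $R_k$ that contain exactly one of each atom and its negation, and let $O=2^{R_k}\times R_k$. A *$k$-register transducer* is a strategy $\sigma:I^+\to O$. For each input, $\sigma$ receives the unique test of $I$ that holds and answers $(\mathsf{asgn},r)$. The input is stored in $\mathsf{asgn}$, and then the content of $r$ is output. The transducer *realises* a specification if all its interleaved input-output words satisfy it.

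**Synthesis problem.** Given $k$ and a specification, *register-bounded synthesis* asks whether some finite-state $k$-register transducer realises it. This is the problem of [13]. The variant *with unrestricted control* allows any $k$-register transducer.

## 3 Games with Boundedness Objectives

### 3.1 Monitors

An *annotation* over an alphabet $A$ is a computable function $f:A^+\to\Gamma$ with $\Gamma$ finite. It turns $w\in A^\omega$ into $\hat w\in(A\times\Gamma)^\omega$ by attaching $f(w[0,t+1))$ to position $t$. We also read languages over $A$ as languages over $A\times\Gamma$, ignoring the second component. A *path language* is the set of labels of all infinite paths from a given vertex of a finite edge-labelled graph.

**Definition.** Let $K_0\supseteq K_1\supseteq\cdots$ be subsets of $A^*$. A *monitor* for $(K_M)_M$ consists of an annotation, a regular language $H\subseteq(A\times\Gamma)^*$, and an ω-regular language $F\subseteq(A\times\Gamma)^\omega$ such that:

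- **(M1)** $\hat w\in F$ for every $w$.
- **(M2)** For all $w$ and $M$ there is $t$ such that, whenever $t\le i\le j$ and $\hat w[i,j)\in H$, we have $w[i,j)\in K_M$.
- **(M3)** For every path language $P\subseteq F$ there is $M$ such that every factor of a word of $P$ that lies in $K_M$ also lies in $H$.

Thus $H$ is the set of factors certified as large, and $F$ is the set of admissibly annotated words.

**Lemma 2.** *For every regular $K\subseteq A^*$, one can construct a monitor for $(K^MK^*)_M$.*

*Proof.* If $\varepsilon\in K$, the family is constant. Take a trivial annotation, $H=K^*$, and all words for $F$. Now assume $\varepsilon\notin K$. Take a nondeterministic automaton with a state $\iota$ such that the paths from $\iota$ to $\iota$ that enter $\iota$ exactly $n$ times spell exactly $K^n$.

*Leaders.* Fix $w$. Let $X(i,t)$ be the set of states reached from $\iota$ on $w[i,t)$. If $X(i,t)=X(i',t)$, the equality persists at later times. Call $\ell\le t$ a *leader at time $t$* if no $i<\ell$ has $X(i,t)=X(\ell,t)$. A leader $\ell<t$ at time $t$ was also a leader at time $t-1$.

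*Scores.* Consider a finite run that starts in $\iota$ at time $\ell$. Its first *checkpoint* is $\ell$. After a checkpoint $s$, the next checkpoint is the time of the $(s+1)$-th return to $\iota$ after $s$. The *score* of the run is $(m,-c)$, where $m$ counts its checkpoints and $c\ge1$ counts the returns still needed for the next one. Scores are ordered lexicographically.

A transition into $\iota$ strictly increases the score, and any other transition preserves it. In an infinite strictly increasing sequence of scores, $m$ tends to infinity.

*The annotation.* For each leader $\ell$ at time $t$ and each $q\in X(\ell,t)$, we *select* a run $\rho(\ell,q,t)$ from $\iota$ to $q$ on $w[\ell,t)$. If $\ell=t$, it is the empty run. Otherwise, consider all runs ending in $q$ that extend some $\rho(\ell,p,t-1)$ by one transition. Select one of maximal score, breaking ties by a fixed order on states.

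The *address* of $\rho(\ell,q,t)$ is $(X(\ell,t),q,b)$, where the bit $b$ is $1$ iff $t$ is a checkpoint of this run. There are finitely many addresses, and distinct runs selected at the same time have distinct addresses. Annotate position $t-1$ with the set of pairs $(\alpha,\beta)$ such that $\beta$ is the address of a nonempty run selected at time $t$, and $\alpha$ is the address of the run it extends.

*The languages.* Let $H_0$ consist of the nonempty words $(a_1,\gamma_1)\dots(a_n,\gamma_n)$ for which there are addresses $\alpha_0,\dots,\alpha_n$ such that $(\alpha_{j-1},\alpha_j)\in\gamma_j$ for all $j$, and both $\alpha_0$ and $\alpha_n$ have bit $1$. This language is regular. For $s<t$, we have $\hat w[s,t)\in H_0$ iff $s$ and $t$ are both checkpoints of one run selected at time $t$.

Put $H=K^*H_0K^*$. Let $F$ consist of the words $z$ with the following MSO-definable property:

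> whenever $i_0<i_1<\cdots$ and $z[i_n,i_{n+1})\in K$ for all $n$, some $z[i_0,i_n)$ lies in $H$.

*Proof of (M2).* If $\hat w[s,t)\in H_0$, then $w[s,t)\in K^{s+1}K^*$. So $\hat w[i,j)\in H$ implies $w[i,j)\in K^{i+1}K^*$.

*Proof of (M1).* Let $i_0<i_1<\cdots$ cut a suffix of $w$ into words of $K$. There is an infinite run $\pi$, starting at time $i_0$, with $\pi(i_n)=\iota$ for all $n$. Let $\ell$ be least such that $X(\ell,t)=X(i_0,t)$ for all large $t$, say for $t\ge t_0$, where $t_0\ge i_0$. By minimality, $\ell$ is a leader at all times from $\ell$ on.

Hence $\rho_t=\rho(\ell,\pi(t),t)$ is defined for $t\ge t_0$. Extending $\rho_t$ by the next transition of $\pi$ gives a candidate for $\rho_{t+1}$. So the score of $\rho_t$ never decreases, and it increases at every $i_n>t_0$. For large $n$, the run $\rho_{i_n}$ therefore has two checkpoints $s<s'$ with $s\ge t_0$. Then:

- $w[i_0,s)\in K^*$, because $\iota\in X(\ell,s)=X(i_0,s)$;
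- $\hat w[s,s')\in H_0$, because prefixes of selected runs are selected;
- $w[s',i_n)\in K^*$, because $\rho_{i_n}$ is in $\iota$ at both times.

Thus $\hat w[i_0,i_n)\in H$.

*Proof of (M3).* Let $P\subseteq F$ be given by a graph with $p$ vertices. Take a deterministic automaton for $H$ with $h$ states, and put $M=ph$. Suppose that $z\in P$ has a factor $z[i_0,i_m)\notin H$ that is cut into $m\ge M$ words of $K$ at positions $i_0<\dots<i_m$. Since $HK^*\subseteq H$, no $z[i_0,i_n)$ with $n\le m$ lies in $H$.

Fix a path labelled $z$, and run the automaton from position $i_0$. Two cut points $i_a<i_b$ carry the same vertex and the same state. The word $z[0,i_a)\,z[i_a,i_b)^\omega$ lies in $P$. With the cut points repeated periodically, the automaton accepts at none of them. So this word is not in $F$, a contradiction. ∎

**Lemma 3.** *For every expression $e$ without $B$, one can construct a monitor for $(e[M])_M$.*

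*Proof.* We use induction on $e$. Letters, $\varepsilon$ and $\emptyset$ give constant families, which have trivial monitors.

Finitely many monitors can be made to share their annotation and their language $F$: pair the annotations and intersect the languages $F$. Property (M3) survives because a letter-to-letter image of a path language is a path language.

For $e_1+e_2$, $e_1e_2$ and $e_1^*$, take $H_1\cup H_2$, $H_1H_2$ and $H_1^*$ respectively. Properties (M2) and (M3) follow piece by piece, using the larger of the thresholds.

For $e_1^S$, take a monitor for $e_1$ with alphabet $\Gamma_1$ and languages $H_1,F_1$. Apply Lemma 2 to $K=H_1$ over $A\times\Gamma_1$, obtaining $H_2,F_2$. Apply the two annotations in succession, and put $H=H_2$ and $F=F_1\cap F_2$. Then (M1) is immediate.

For (M2), a sufficiently late factor in $H_2$ splits into at least $M$ pieces in $H_1$. Each piece is late too, so it lies in $e_1[M]$.

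For (M3), let $M$ be the larger of the two constants that the monitors give for $P$. A factor in $e_1^S[M]$ splits into at least $M$ pieces in $e_1[M]$. Each piece lies in $H_1$, so the factor lies in $H_2$. ∎

### 3.2 Solving the Games

**Theorem 4.** *Let $L\subseteq(IO)^\omega$ be ωS-regular. Let either player, called the S-player, aim for $L$, and let the other, the B-player, aim for its complement. One can compute the winner and a winning strategy. The strategy is finite-state if the B-player wins, and is given by an algorithm otherwise.*

*Proof.* Write $L=\bigcup_jU_je_j^\omega$. By Lemma 3, take monitors for the $e_j$ with a common annotation $f$, a common language $F$, and languages $H_j$. Replace $H_j$ by $H_j\cap e_j[0]$, which preserves (M1)–(M3). Define the ω-regular language
$$\tilde L=\bigcup_j U_j\;e_j[0]^*\;H_j^\omega .$$
In the *annotated game*, the B-player attaches an element of $\Gamma$ to each letter right after it is played. The B-player wins iff the annotated play lies in $F\setminus\tilde L$. This game is ω-regular, so we can compute its winner and a finite-state winning strategy.

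Suppose the B-player wins it. The annotated plays of the strategy form a path language $P\subseteq F\setminus\tilde L$. Assume one of them lies in $L$, with factorisation $uv_0v_1\dots$, where $u\in U_j$, $v_i\in e_j[M_i]$ and $M_i\to\infty$. By (M3), almost all $v_i$ lie in $H_j$. The play then lies in $\tilde L$, a contradiction. So the same machine, with its annotations hidden, wins the original game.

Suppose the S-player wins it. In the original game, this player follows the winning strategy and uses $f$ to supply the opponent's annotations. For every resulting play $w$, we have $\hat w\in F$ by (M1), and hence $\hat w\in\tilde L$. Consider the infinitely many $H_j$-factors that witness this. All lie in $e_j[0]$, and by (M2), for each $M$ almost all lie in $e_j[M]$. Thus $w\in U_je_j^\omega$. ∎

Write $X\approx Y$ if $X$ and $Y$ intersect the same ω-regular languages.

**Lemma 5.** *Let $L$ be ωBS-regular, and let $L^\circ$ be obtained by replacing every exponent $B$ in its expression by a star. Then $L\approx L^\circ$.*

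*Proof.* Clearly $L\subseteq L^\circ$. Let an ω-regular language $Z$ intersect $L^\circ$. Take a morphism $h$ into a finite monoid such that only $\varepsilon$ maps to the identity, and membership of $v_0v_1\dots$ in $Z$ depends only on the sequence $(h(v_i))_i$. The transition monoid of a Büchi automaton, recording accepting visits and with a new identity added, will do.

Let $N$ be the size of the monoid. Any product of elements of a subset of the monoid equals a product of at most $N$ elements of that subset. By induction on $e$, it follows that $h(e[N,M])=h(e^\circ[M])$ for all $M$.

Take $uv_0v_1\dots\in Z\cap L^\circ$ with $v_i\in e^\circ[M_i]$ and $M_i\to\infty$. Replace each $v_i$ by a word of $e[N,M_i]$ with the same image. The result lies in $Z\cap L$. ∎

**Theorem 6.** *Given an ωBS-regular language $L\subseteq(IO)^\omega$:*

1. *It is decidable whether Eve has a finite-state strategy avoiding $L$, and one can be constructed if she has.*
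2. *It is undecidable whether Eve has any strategy avoiding $L$, even when $|I|=|O|=2$.*

*Proof.* The plays of a finite-state strategy form an ω-regular language. By Lemma 5, such a strategy avoids $L$ iff it avoids the ωS-regular language $L^\circ\cap(IO)^\omega$. Apply Theorem 4 with Eve as the B-player. If she wins, we obtain a finite-state strategy avoiding $L$. If she loses, no strategy avoids $L^\circ$, so no finite-state strategy avoids $L$. Item 2 is proved in Appendix A.2. ∎

## 4 A Weaker Sufficient Condition for Decidable Synthesis

Fix $\mathsf{Bad}$ and $k$, and let $R=R_0\uplus R_k$. A play $a=\mathsf{tst}_0(\mathsf{asgn}_0,r_0)\dots$ of a transducer is read as the action word $(\mathsf{tst}_0,\mathsf{asgn}_0)(\star=r_0,\emptyset)\dots$. For an action word $b$ over $R_0$, the product $a\otimes b$ conjoins the tests and unites the assignments at each position. For a set $X$ of action words over $R$, put
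$$V(X)=\{a\in(IO)^\omega \mid a\otimes b\in X\text{ for some }b\in\mathsf{Bad}\}.$$
The relation between $a$, $b$ and $a\otimes b$ is ω-regular. By Fact 1, if $X$ and $\mathsf{Bad}$ are ω$T$-regular, then so is $V(X)$, effectively.

The next lemma is the reduction of [13], whose proof does not use finiteness of the control.

**Lemma 7.** *A transducer realises $\mathsf{Bad}$ iff it avoids $V(\mathsf{FEAS}_R)$.*

*Proof.* The input-output words of a transducer are exactly the data words compatible with one of its plays. A data word is compatible with both $a$ and $b$ iff it is compatible with $a\otimes b$. ∎

### 4.1 General Decidability Result

**Definition.** A domain is a *$T$-domain* if $\mathsf{FEAS}_R$ is ω$T$-regular, effectively in $R$. It is *ωBS-approximable* if one can compute from $R$ an ωBS-regular language $X_R\approx\mathsf{FEAS}_R$.

A *lasso* is a word of the form $uv^\omega$. In [13], a domain is regapprox if one can compute an ω-regular $X_R\supseteq\mathsf{FEAS}_R$ all of whose lassos are feasible.

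**Lemma 8.** *A domain is regapprox iff it is ωBS-approximable with every $X_R$ given as an ω-regular language.*

*Proof.* Let $X_R$ witness regapproximability. If an ω-regular $Z$ intersects $X_R$, the intersection contains a lasso, which is feasible. Hence $X_R\approx\mathsf{FEAS}_R$.

Conversely, let $X_R\approx\mathsf{FEAS}_R$ be ω-regular. Testing against the complement of $X_R$ gives $\mathsf{FEAS}_R\subseteq X_R$. Testing against a single lasso of $X_R$ shows that this lasso is feasible. ∎

**Theorem 9.** *Let $\mathcal D$ be a data domain.*

1. *If $\mathcal D$ is ωBS-approximable, register-bounded synthesis from URA is decidable.*
2. *If $\mathcal D$ is a BS-domain, register-bounded synthesis from BS-URA is decidable.*
3. *If $T\in\{B,S\}$ and $\mathcal D$ is a $T$-domain, synthesis with unrestricted control from $T$-URA is decidable. For $T=S$, finite-state control suffices.*
4. *For every $\mathcal D$, synthesis with unrestricted control from BS-URA is undecidable, already for $k=2$.*

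*In items 1–3, a realising transducer can be computed whenever one exists. In item 3 with $T=B$, it is given by an algorithm.*

*Proof.* (1) For a finite-state transducer $\sigma$, the language
$$Z_\sigma=\{a\otimes b\mid a\text{ is a play of }\sigma,\ b\in\mathsf{Bad}\}$$
is ω-regular, and $\sigma$ avoids $V(X)$ iff $Z_\sigma\cap X=\emptyset$. Since $X_R\approx\mathsf{FEAS}_R$, Lemma 7 shows that $\sigma$ realises $\mathsf{Bad}$ iff it avoids $V(X_R)$. This language is ωBS-regular, so Theorem 6(1) applies.

(2) Apply Lemma 7 and Theorem 6(1) to $V(\mathsf{FEAS}_R)$.

(3) The language $V(\mathsf{FEAS}_R)$ is ω$T$-regular. If $T=S$, apply Theorem 4 with Eve as the B-player. If $T=B$, its complement in $(IO)^\omega$ is ωS-regular, and Theorem 4 applies with Eve as the S-player.

(4) Let $L$ be as in Theorem 6(2). Read a data value as the bit $0$ if it equals $c_0$, and as $1$ otherwise. The specification rejects a word iff its first input differs from $c_0$ and the bits after the first round form a play in $L$.

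A strategy avoiding $L$ yields a transducer that keeps the first input in one register and $c_0$ in the other. Conversely, a realising transducer yields a strategy avoiding $L$: feed it a fixed $d\ne c_0$, and then code Adam's bits by $c_0$ and $d$. ∎

When $X_R$ is ω-regular, no annotation is needed, and item 1 solves the same game as [13].

### 4.2 The Condition Is Strictly Weaker

All domains analysed directly below have $c_0$ as their only constant. We view an action word as a set of literals over *vertices* $c_0,x_0,x_1,\dots$. In step $t$, replace $\star$ by $x_t$, and replace each register by the vertex last stored in it. The word is feasible iff these literals are simultaneously satisfiable.

Each step has boundedly many literals, and their incidence with vertices is MSO-definable. So MSO formulas and Fact 1(3) may refer to sets of vertices and sets of literals.

Let $\partial_t$ consist of $c_0$, $x_t$ and the vertices held in registers just before step $t$. Then $|\partial_t|\le|R|+2$, and:

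> **(Sep)** A vertex that occurs both in a step $\le t$ and in a step $\ge t$ belongs to $\partial_t$.

**Theorem 10.** *There is an S-domain that is not regapprox.*

*Proof.* A *levelled graph* has two binary relations $E$ and $G$, an element $c_0$, and labels $\lambda(x)\in\mathbb N$ and $\mu(x)<\omega^2$ (an ordinal), such that:

- $E(x,y)$ implies $\lambda(x)\le\lambda(y)+1$;
- $G(x,y)$ implies that $\lambda(x)<\lambda(y)$, or that $\lambda(x)=\lambda(y)$ and $\mu(x)>\mu(y)$;
- $\lambda(c_0)=\mu(c_0)=0$, and $c_0$ has no incident $G$-edge and no $E$-loop.

Start from $\{c_0\}$ and proceed in $\omega$ stages. In each stage, add a fresh point for every one-point extension of every finite induced subgraph containing $c_0$. The union is a countable levelled graph. Every countable levelled graph embeds into it, point by point, as an induced subgraph. Our domain is this union with predicates $E,G,=$. Tests cannot see the labels.

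*Feasibility.* Given an action word, merge the vertices linked by equalities, and draw exactly the $E$- and $G$-edges asserted by positive literals. Let $\delta(x,z)$ be the least number of $E$-edges on a directed path from $x$ to $z$, or $\infty$ if there is no path. We claim that the word is feasible iff:

1. all negative literals hold in this graph, and $c_0$ has no incident $G$-edge and no $E$-loop;
2. there are no vertex $z$ and infinite $G$-walk $y_0y_1\dots$ with $\sup_i\delta(y_i,z)<\infty$.

Condition 1 is clearly necessary. In a solution, $\lambda$ is unbounded along every infinite $G$-walk, while $\lambda(y_i)\le\lambda(z)+\delta(y_i,z)$. So condition 2 is necessary too.

Conversely, enumerate the vertices as $z_0=c_0,z_1,\dots$, and put $\lambda(x)=\min_n\,(n+\delta(x,z_n))$. The rule for $E$ holds, and $\lambda$ does not decrease along $G$-edges.

Suppose an infinite $G$-walk $(y_i)_i$ stays on one level $N$. Then some $z_n$ with $n\le N$ satisfies $\delta(y_i,z_n)\le N$ for infinitely many $i$. Since $\delta(y_i,z_n)\le\delta(y_{i+1},z_n)$, this holds for all $i$, contradicting condition 2. So we can define ordinal ranks
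$$\mu(x)=\sup\{\mu(y)+1\mid G(x,y),\ \lambda(y)=\lambda(x)\}.$$

A vertex of nonzero limit rank has infinitely many successors. By (Sep), a merged vertex that occurs in infinitely many steps has a member in $\partial_t$ for all large $t$. So there are at most $|R|+2$ such vertices. The ranks form an initial segment of the ordinals, hence all are below $\omega^2$. The graph is thus levelled, and embedding it in the domain gives a solution.

*Definability.* Condition 1 is MSO-definable. Condition 2 fails iff there are a vertex $z$, a nonempty vertex set $Y$ and an edge set $J$ such that:

- every member of $Y$ has a $G$-successor in $Y$;
- at most one edge of $J$ leaves each vertex, and none leaves $z$;
- $J$ leads every member of $Y$ to $z$, with a bounded number of $E$-edges.

For the forward implication, take for $J$ a tree of paths to $z$ that minimise first the number of $E$-edges and then the length. By Fact 1, infeasibility is ωB-regular, so feasibility is ωS-regular.

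*No regular approximation.* Consider the ω-regular language
$$Z=(\top,\{r,s\})\Big(\big(E(s,\star),\{s\}\big)^*\ \big(E(s,c_0)\wedge G(r,\star),\{r,s\}\big)\Big)^\omega .$$
Let $n_i$ be the number of iterations of the star in the $i$-th block. The successive contents $y_0,y_1,\dots$ of $r$ form a $G$-path, and $\delta(y_i,c_0)=1+\min_{j\ge i}n_j$. Every vertex other than $c_0$ is reachable from only finitely many $y_i$.

So a word of $Z$ is feasible iff $n_i\to\infty$. Thus $Z$ contains feasible words but no feasible lasso. Any ω-regular superset of $\mathsf{FEAS}_{\{r,s\}}$ intersects $Z$, and therefore contains an infeasible lasso. ∎

## 5 Applications to Discrete Orders

### 5.1 Unrestricted Control over $(\mathbb N,<,0)$

The next lemma is essentially known [21, 12]. We include the short argument in our notation.

**Lemma 11.** *$(\mathbb N,<,0)$ is a B-domain.*

*Proof.* Guess an orientation for each disequality, express all literals by edges $<$ and $\le$, and add $0\le x$ for every vertex $x$. If the result is satisfiable, no cycle contains a strict edge, and for each $z$ the paths ending in $z$ have boundedly many strict edges. Conversely, under these conditions, mapping $z$ to the largest such number is a solution. Fact 1 completes the proof. ∎

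So Theorem 9 decides both synthesis problems over this domain. They are different problems, which answers the question in [13, Section 3.1].

**Theorem 12.** *Some URA over $(\mathbb N,<,0)$ is realised by a one-register transducer, but by no finite-state one-register transducer.*

*Proof.* Write $d_t$ for the inputs and $o_t$ for the outputs. The specification has two parts.

- **(a)** If the output is eventually constant, then $d_t=o_t$ for all large $t$.
- **(b)** There is $t\ge1$ such that $d_t>d_0$, or such that $o_t=o_{t-1}$ and $d_{t+1}\ge d_t$.

A URA checks this by storing $d_0$, the latest input and the latest output.

An infinite-state transducer proceeds in stages $j=1,2,\dots$. In stage $j$, it stores nothing for $j$ rounds. It then waits for an input that differs from its register, stores it, and starts the next stage.

If it waits forever, inputs and outputs are eventually the same constant, so (a) and (b) hold. Otherwise the output changes infinitely often, which gives (a). The output also has arbitrarily long constant stretches. If (b) failed, these would give arbitrarily long strictly decreasing sequences in $\{0,\dots,d_0\}$.

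Now consider a transducer with $n$ states. Give it $d_0=2n+1$, and continue in phases. In each phase, choose one of the intervals $[1,n]$ and $[n+1,2n]$ that does not contain the register value. Feed its elements in decreasing order, and end the phase as soon as the transducer stores an input. All inputs of a phase satisfy the same test.

If a phase passes $n$ inputs without a store, the transducer has entered a cycle that never stores on this test. Repeating the last input forever then violates (a).

Otherwise there are infinitely many phases. All inputs are at most $d_0$. Whenever $o_t=o_{t-1}$, the phase continues, so $d_{t+1}<d_t$. This violates (b). ∎

### 5.2 Finite Sets and Divisibility

We use a theorem of Dvořák and Král' [11, Theorem 1]: among finite graphs of rank-width at most a given constant, the chromatic number is bounded by a function of the clique number. A graph has rank-width at most $m$ if its vertices can be ordered so that, at every cut of the order, the adjacency matrix between the two sides has at most $m$ distinct rows.

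**Theorem 13.** *The finite subsets of $\mathbb N$ with $\subseteq$ and constant $\emptyset$ form a B-domain. So do the positive integers with divisibility and constant $1$.*

*Proof.* Each structure embeds in the other. Map a set to the product of the primes it indexes, and map a number to the set of prime powers greater than $1$ that divide it. So the two domains have the same feasible words, and we treat sets.

Replace each equality by two inclusions, and each disequality by a guessed non-inclusion. Add the literal $\emptyset\subseteq x_t$ to step $t$. Let $\le$ be the reflexive transitive closure of the inclusions.

Call a literal $x\not\subseteq y$ a *demand* $(x,y)$, and say that it is *below* $z$ if $x\le z$. Demands $(x,y)$ and $(x',y')$ *conflict* if $x\le y'$ or $x'\le y$. We claim that the literals are satisfiable iff:

1. no demand conflicts with itself;
2. for every vertex $z$, the sets of pairwise conflicting demands below $z$ have bounded size.

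By Fact 1, the claim proves the theorem.

In a solution, choose a witness in $x\setminus y$ for each demand $(x,y)$. Conflicting demands have different witnesses, and the witnesses of demands below $z$ lie in the finite set $z$. This gives both conditions.

Conversely, assume both conditions, and order the demands by their steps. Consider a cut of this order, with the left side in steps $\le t$ and the right side in steps $\ge t$. By (Sep), a chain of inclusions between a vertex of a left demand and a vertex of a right demand passes through $\partial_t$. So the conflicts of a left demand $(x,y)$ with the right side are determined by
$$\{b\in\partial_t\mid x\le b\}\quad\text{and}\quad\{b\in\partial_t\mid b\le y\}.$$
Hence every finite induced subgraph of the conflict graph has rank-width at most $4^{|R|+2}$. By condition 2, [11] and compactness, the demands below any one vertex can be properly coloured with finitely many colours.

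Enumerate the vertices as $z_0,z_1,\dots$. For each $n$, properly colour the demands that are below $z_n$ and below no earlier vertex, using a fresh finite set of natural numbers. Assign to each vertex the set of colours of the demands below it.

The set assigned to $z_n$ uses only the first $n+1$ palettes, so it is finite. All inclusions hold. The constant receives $\emptyset$, because a demand below it would conflict with itself. Finally, the colour of a demand $(x,y)$ belongs to $x$. If it belonged to $y$, some demand $(x',y')$ of that colour would satisfy $x'\le y$. This would contradict condition 1 or the properness of the colouring. ∎

**Corollary 14.** *Register-bounded synthesis from BS-URA, and synthesis with unrestricted control from B-URA, are decidable over:*

- *$(\mathbb N,<)$ and $(\mathbb Z,<)$, and their finite powers with the componentwise order;*
- *finite strings with the prefix order;*
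- *finite sets with inclusion, and positive integers with divisibility.*

*Proof.* By [13, Section 4], the domains in the first two items reduce to $(\mathbb N,<,0)$. This means that each of their sets $\mathsf{FEAS}_R$ is the preimage, under a constructible rational relation, of some $\mathsf{FEAS}_{R'}$ of $(\mathbb N,<,0)$. By Lemma 11 and Fact 1, they are B-domains. Theorem 13 covers the third item. Now apply Theorem 9. ∎

## 6 Conclusion

Register-bounded synthesis stays decidable when ω-regular approximations are replaced by ωBS-regular ones. With unrestricted control, it is decidable when the domain and the specification use only B, or only S, and undecidable when specifications may use both.

Two limitations remain. First, we prove no elementary complexity bound for the new cases, since Lemma 3 repeats an exponential construction for each nested exponent $S$. The exact complexity of unrestricted control over $(\mathbb N,<)$ is left open.

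Second, the domain of Theorem 10 is built for the separation. Every B-domain is regapprox by Lemmas 5 and 8, so on the orders already treated in [13] our gain lies in the specifications and the control. It would be interesting to find a familiar structure that is ωBS-approximable but not regapprox.

## References

1. M. Bojańczyk. Weak MSO+U with path quantifiers over infinite trees. ICALP 2014.
2. M. Bojańczyk. Star height via games. LICS 2015.
3. M. Bojańczyk, T. Colcombet. Boundedness in languages of infinite words. *LMCS* 13(4:3), 2017.
4. M. Bojańczyk, P. Parys, S. Toruńczyk. The MSO+U theory of (ℕ,<) is undecidable. STACS 2016.
5. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. AMS* 138, 1969.
6. C. Carapelle, A. Kartzow, M. Lohrey. Satisfiability of CTL\* with constraints. CONCUR 2013.
7. K. Chatterjee, N. Fijalkow. Infinite-state games with finitary conditions. CSL 2013.
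8. K. Chatterjee, N. Fijalkow. Boundedness pushdown games. Talk slides, www.cs.ox.ac.uk/people/nathanael.fijalkow/Talk/SR_Pushdown.
9. T. Colcombet. The theory of stabilisation monoids and regular cost functions. ICALP 2009.
10. N. Dauvier, E. Filiot, P.-A. Reynier. Register-bounded synthesis from Constraint LTL. CSL 2026.
11. Z. Dvořák, D. Král'. Classes of graphs with small rank decompositions are χ-bounded. *European J. Combin.* 33, 2012; arXiv:1107.2161.
12. L. Exibard, E. Filiot, A. Khalimov. Church synthesis on register automata over linearly ordered data domains. STACS 2021; extended version arXiv:2004.12141.
13. L. Exibard, E. Filiot, A. Khalimov. A generic solution to register-bounded synthesis with an application to discrete orders. ICALP 2022; full version on arXiv.
14. L. Exibard, E. Filiot, P.-A. Reynier. Synthesis of data word transducers. *LMCS* 17(1), 2021.
15. E. Filiot, E. Hamel-de le Court. Two-player boundedness counter games. CONCUR 2022.
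16. A. Khalimov, O. Kupferman. Register-bounded synthesis. CONCUR 2019.
17. A. Khalimov, B. Maderbacher, R. Bloem. Bounded synthesis of register transducers. ATVA 2018.
18. O. Kupferman, N. Piterman, M. Y. Vardi. From liveness to promptness. *Formal Methods Syst. Des.* 34, 2009.
19. R. Mayr. Undecidable problems in unreliable computations. *Theoret. Comput. Sci.* 297, 2003.
20. R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Information and Control* 9, 1966.
21. L. Segoufin, S. Toruńczyk. Automata based verification over linearly ordered data domains. STACS 2011.

## A Detailed Proofs of Sections 2 and 3

### A.1 Semantics of Expressions

In [3], an expression denotes a set of finite or infinite sequences of words. Letters and $\varepsilon$ denote constant sequences, and $\emptyset$ denotes only the empty sequence. Concatenation acts entrywise, and $+$ mixes the entries of two sequences. The exponents $*$, $B$ and $S$ group consecutive entries into blocks whose sizes are, respectively, arbitrary, bounded, or tending to infinity. Finite sequences of blocks are unconstrained. (An auxiliary constant $\bar\varepsilon$ is shown there to be eliminable.)

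We claim that $(v_i)_i$ belongs to this set iff there are $N$ and labels $M_i$, each value being used finitely often, with $v_i\in e[N,M_i]$. For infinite sequences, this is the definition of Section 2.

The proof is by induction on $e$, and the base cases are immediate. From left to right, take $N$ large enough for the subexpressions and, under $B$, for the block sizes. Label a concatenation by the smaller of its two labels, and keep the labels in a mix. Label block $i$ by the minimum of $i$, the labels of its entries and, under $S$, its size.

From right to left, split each $v_i$ as the expression prescribes, and give all its pieces the label $M_i$. In a mix, fill the gaps of each subsequence by repeating its next entry. Each label is still used finitely often. ∎

### A.2 Proof of Theorem 6(2)

We reduce from the halting problem for a deterministic two-counter machine $\mathcal M$ started at $(0,0)$.

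Regard counter values as numbers of tokens, and add a third counter as a reservoir. An increment takes a token from the reservoir, and a decrement returns one. On halting, the new machine $\mathcal M'$ moves all tokens to the reservoir, tests the first two counters for zero, and *restarts*. If $\mathcal M$ halts, then $\mathcal M'$, given enough tokens, has a run with infinitely many restarts. Conversely, any run of $\mathcal M'$ with two restarts contains a halting run of $\mathcal M$.

*The game.* In stage $t=0,1,\dots$, Eve names a transition $\tau_t$ of $\mathcal M'$ and then lists tokens one at a time. For each token she gives an *old counter*, a *new counter* and a number. Adam then gives a number for that token. Numbers are written in unary. All moves are coded in bits, and the bits of the waiting player are ignored.

Eve must respect the following ω-regular *format*.

- Her numbers and her lists are finite.
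- The transitions $\tau_t$ form a path of $\mathcal M'$ with infinitely many restarts.
- If $\tau_t$ moves a token, exactly one listed token changes its counter, and it does so as $\tau_t$ prescribes. Otherwise no token changes its counter.
- If $\tau_t$ tests counter $c$ for zero, no token has old counter $c$.

Let $X_{t,c}$ list Adam's numbers on the tokens of stage $t$ with new counter $c$. Let $Y_{t,c}$ list Eve's numbers on the tokens of stage $t+1$ with old counter $c$. A play belongs to $L$ iff Adam finishes each of his numbers and one of the following holds.

- **(A)** Eve breaks the format.
- **(B)** The number of tokens per stage is unbounded.
- **(C)** One can choose infinitely many pairs $(t,c)$ and mark every entry of their lists $X_{t,c},Y_{t,c}$ as small or large, so that the small entries are bounded, the large entries tend to infinity, and each chosen pair has an odd total number of large entries.

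An automaton for (C) guesses the marks, checks the parities in its states, and uses one B-counter and one S-counter. Condition (B) is ωS-regular. So $L$ is effectively ωBS-regular.

*If $\mathcal M$ halts, Eve avoids $L$.* She follows a correct run with infinitely many restarts and plays $Y_{t,c}=X_{t,c}$. Then (A) and (B) fail. Every value occurs an even number of times in the two lists together. So if the number of large entries is odd, some value is marked both small and large. As small entries are bounded and large ones tend to infinity, this happens for only finitely many pairs. Hence (C) fails.

*If $\mathcal M$ does not halt, Adam forces $L$.* Call $(t,c)$ a *loss* if $Y_{t,c}$ is shorter than $X_{t,c}$. Adam enumerates the finitely supported sequences $v=(v_1,v_2,\dots)$ of natural numbers. While using $v$, he gives the number $v_i$ to the $i$-th token with new counter $c$, in each stage and for each $c$. He moves to the next sequence, between two stages, once he has seen a loss $(t,c)$ whose stage $t$ was played with $v$.

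Suppose a resulting play is not in $L$. Then Eve respects the format and lists at most $m$ tokens per stage, for some $m$.

There must be infinitely many losses. Otherwise the number of tokens would be eventually nondecreasing, hence eventually constant. From then on, $|Y_{t,c}|=|X_{t,c}|$ for all $c$. Eve would thus be describing a correct run with infinitely many restarts, although $\mathcal M$ does not halt.

So every $v\in\mathbb N^m$, padded with zeros, is eventually abandoned because of a loss $(t,c)$. Define its *record* as $(d,d',v,y)$, where
$$X_{t,c}=(v_1,\dots,v_d),\qquad y=Y_{t,c}\in\mathbb N^{d'},\qquad d'<d\le m .$$
Allowing $\infty$ in the entries of $v$ and $y$ gives a compact metrisable space of such tuples. Let $Z$ be the closure of the set of records in this space.

Every point of $Z$ has an even number of infinite entries among $v_1,\dots,v_d,y_1,\dots,y_{d'}$. Indeed, a point with an odd number is a limit of pairwise distinct records, which come from distinct pairs $(t,c)$. Marking as large the entries whose limit is infinite would then witness (C).

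*Claim.* For $0\le j\le m$ and all $v_1,\dots,v_j\in\mathbb N$, some point $(d,d',v,y)\in Z$ has $v=(v_1,\dots,v_j,\infty,\dots,\infty)$ and at least $d-j$ infinite entries in $y$.

We use downward induction on $j$. For $j=m$, take the record of $v$. To pass from $j$ to $j-1$, take the points given for $(v_1,\dots,v_{j-1},n)$ with $n\to\infty$, and extract a convergent subsequence with constant $d$ and $d'$. Its limit lies in $Z$, has the required $v$, and has at least $d-j$ infinite entries in $y$.

If $j>d$, nothing more is needed. If $j\le d$, exactly $d-j+1$ of the entries $v_1,\dots,v_d$ are infinite. By parity, $y$ cannot have exactly $d-j$ infinite entries, so it has at least $d-j+1$. This proves the claim.

For $j=0$, the claim gives $d'\ge d$, contradicting $d'<d$. Hence Eve has a strategy avoiding $L$ iff $\mathcal M$ halts. ∎
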